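# D-module models for perverse sheaves with arbitrary coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth algebraic variety. We consider sheaves with coefficients in any field if $X$ is complex, and with finite or $\ell$-adic coefficients in any characteristic. We construct a commutative ring $R$ and a tensor functor from constructible complexes on $X$ to complexes of $R$-modules, under which the perverse sheaves are exactly the objects that become modules. These modules carry an action of differential operators, and perverse sheaves form a full abelian subcategory of the resulting $\mathcal D$-modules. No stratification is fixed. The method is to enlarge cosimplicial commutative algebras while preserving the cosupport condition.

**Keywords:** perverse sheaf, Riemann–Hilbert correspondence, fibre functor, cosimplicial algebra, Hasse–Schmidt derivation.

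## Introduction

Perverse sheaves are defined in [3] inside a derived category, and the problem of describing them by ordinary sheaves or modules is as old as the notion. One family of answers fixes a stratification and glues along it. It includes the constructions of MacPherson–Vilonen [15] and Gelfand–MacPherson–Vilonen [11], and the explicit models of Gudiel Rodríguez and Narváez Macarro [12]. These answers allow general coefficients, but they depend on the strata and do not describe the tensor product.

The Riemann–Hilbert correspondence of Kashiwara and Mebkhout [14], [16] gives a much stronger answer. All complex perverse sheaves become modules over one commutative ring of functions, equipped with differential operators. Tensor products become tensor products over that ring, and stalks become fibres. Emerton–Kisin [8] and Bhatt–Lurie [6] obtained analogues for $p$-torsion sheaves in characteristic $p$. Bhatt and Lurie also attach complexes of almost modules to $\mathbb F_p$-sheaves over a $p$-adic field (see [5]). Each of these theories uses the structure sheaf of the variety, so it needs a relation between the coefficients and the ground field. None applies to $\ell$-adic or mod $\ell$ sheaves in characteristic $p\neq\ell$.

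In this paper we show that models of this second kind exist without any such relation. The main result is theorem (3.2.1). For a field of coefficients $k$, it provides a commutative $k$-algebra $R$, a ring $\mathcal D$ generated by $R$ and Hasse–Schmidt derivations, and an exact contravariant functor $M$ on perverse sheaves such that
$$\operatorname{Hom}_{\mathcal D}(M(P),M(Q))=\operatorname{Hom}(Q,P),\qquad \operatorname{Tor}^R_i(M(P),M(Q))=M\big({}^pH^i(P\otimes Q)\big).$$
The functor $M$ identifies perverse sheaves with the finitely presented modules of finite length over a larger ring $\mathcal D^\infty$. For finite $k$, the ring $\mathcal D$ consists of differential operators on $R$ in Grothendieck's sense. As far as we know, even the existence of a faithful exact tensor functor to modules over a commutative ring is new for mod $\ell$ coefficients, and for $\ell$-adic coefficients in positive characteristic. The ring $R$ is very large and depends on choices; see section 4.5.

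The main idea is to build a substitute $\mathcal O$ for the sheaf of functions, and to put $M(P)=\operatorname{Hom}(P,\mathcal O)$. On a smooth variety the cosupport condition is stable under tensor products and, as we prove, under derived symmetric powers. We can therefore adjoin variables to a cosimplicial algebra without losing any morphism from a perverse sheaf. Four kinds of variables suffice. They supply sections, kill higher extensions, give equations to divisors, and trivialize local systems.

Several ingredients come from earlier work.

- Trivializing objects by algebras of frames is Deligne's method for constructing fibre functors [7], extended by Schäppi [18]. Their theorems need characteristic $0$ and enough dualizable objects, whereas the only dualizable perverse sheaves are the local systems.
- The infinite sequence of enlargements imitates Hochster's modifications [13].
- Attaching cells to cosimplicial algebras is a basic tool in Toën's theory of affine stacks [19].
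- Our multiplicative resolution is Godement's simplicial one. Its use for perverse sheaves is proposed in [12, §4.5], following a suggestion of Deligne.

The paper is arranged as follows. Section 1 fixes notations and recalls the results we use. Section 2 constructs the four enlargements and the algebra $\mathcal O$. Section 3 states and proves the main theorem. Section 4 shows that the models are local, treats finite coefficients, and computes stalks and inverse images.

## 1. Preliminaries and notations

### 1.1. Perverse sheaves

**(1.1.1)** Let $X$ be a nonempty smooth separated variety of pure dimension $n$ over an algebraically closed field $K$. We consider sheaves of $k$-vector spaces in one of the following settings:

1. $K=\mathbb C$ with the classical topology, and $k$ any field;
2. the étale topology, and $k$ a finite field of characteristic $\ell\ne\operatorname{char}K$;
3. $\ell$-adic sheaves, with $k$ a finite extension of $\mathbb Q_\ell$ and $\ell\ne\operatorname{char}K$.

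Constructibility refers to algebraic stratifications and finite-dimensional stalks. We write $\operatorname{Cons}(X)$ for the constructible sheaves and $D^b_c(X)$ for the bounded constructible derived category. For $S\subset X$ locally closed, $k_S$ is the constant sheaf on $S$ extended by zero.

As in [12], the open stratum has perversity $0$. Thus we call $F$ *perverse* if $F[n]$ is perverse for the middle perversity in the sense of [3]. The symbols ${}^pD^{\ge0}$, ${}^pH^i$, ${}^p\tau$ refer to this normalization, and $\mathcal P$ denotes the heart. In particular $k_X\in\mathcal P$.

**(1.1.2)** We use the following known results. For (a)–(c) see [3, §4] and, in the first setting, [1, ch. 3].

(a) Objects of $\mathcal P$ have finite length and are concentrated in degrees $[0,n]$. The Hom spaces of $D^b_c(X)$ are finite-dimensional.

(b) If $f:V\to X$ is étale and affine and $L$ is a local system on $V$, then $f_!L\in\mathcal P$.

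(c) Tensor products, and inverse images by morphisms between smooth varieties, preserve ${}^pD^{\ge0}$. Indeed, in our normalization external products and smooth inverse images are $t$-exact, and restriction to a smooth divisor is left $t$-exact [3, 4.1.10]. A diagonal or a graph is locally a composite of inclusions of smooth divisors.

(d) The functor $D^b(\operatorname{Cons}(X))\to D^b_c(X)$ is an equivalence (Nori [17, th. 3], Barrett [2]).

(e) The realization functor $D^b(\mathcal P)\to D^b_c(X)$ is an equivalence (Beilinson [4]).

By (a) and (d), we represent each perverse sheaf by a bounded complex of constructible sheaves in degrees $\ge0$.

### 1.2. Ind-constructible sheaves

**(1.2.1)** The category $\operatorname{Cons}(X)$ is noetherian. Hence $\mathcal S=\operatorname{Ind}\operatorname{Cons}(X)$ is a locally noetherian Grothendieck category, in which filtered colimits of injectives are injective [10]. Its tensor product is exact and commutes with colimits. Exactness and equality of morphisms can be checked on stalks at closed points.

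By (1.1.2)(d), $D^b_c(X)$ is a full subcategory of $D^+(\mathcal S)$. The symbol $\operatorname{Hom}$ denotes morphisms in this derived category, and $\operatorname{Hom}^\bullet$ the usual complex of homomorphisms. For constructible $F$, the functor $\operatorname{Hom}(F,-)$ commutes with filtered colimits of complexes having a common lower bound. All colimits of complexes below are of this kind.

Let $\mathcal C$ be the class of $A\in D^+(\mathcal S)$ such that
$$\operatorname{Hom}(Q,A[i])=0\qquad\text{for all }Q\in\mathcal P,\ i<0.$$
Its constructible objects are those of ${}^pD^{\ge0}$. It is stable under extensions, the shift $[-1]$ and filtered colimits. By (1.1.2)(a) it contains $D^{\ge n}(\mathcal S)$.

**(1.2.2) Lemma.** *The class $\mathcal C$ is preserved by tensor products, by inverse images between smooth varieties and, if $\operatorname{char}k>0$, by the Frobenius twist $A^{(1)}=k\otimes_{\mathrm{Fr},k}A$.*

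*Proof.* Let $\Phi$ be an inverse image, the twist, or a functor $-\otimes B$. Suppose that $\Phi({}^pD^{\ge0})\subset\mathcal C$, and let $A\in\mathcal C$.

Write $A$ as the filtered union of bounded constructible subcomplexes $A_\lambda$. A morphism $Q\to\Phi(A)[i]$ factors through some $\Phi(A_\lambda)[i]$. Since $A_\lambda\to A$ factors through ${}^p\tau^{\ge0}A_\lambda$, this morphism vanishes if $i<0$. Thus $\Phi(\mathcal C)\subset\mathcal C$.

The hypothesis on $\Phi$ holds for the twist, which is an extension of scalars, and for inverse images by (1.1.2)(c). For tensor products, apply the argument first with $B\in{}^pD^{\ge0}$, and then with any $B\in\mathcal C$. Q.E.D.

**(1.2.3)** For $F,Q\in\mathcal P$ put
$$h(A)=h_{F,Q}(A)=\operatorname{Hom}(Q,F\otimes A).$$
This functor commutes with filtered colimits. If $A_1\to A_2\to A_3\to$ is a distinguished triangle with $A_3\in\mathcal C$, the lemma shows that
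$$0\to h(A_1)\to h(A_2)\to h(A_3)$$
is exact.

### 1.3. Cosimplicial algebras

**(1.3.1)** We identify cosimplicial objects of $\mathcal S$ with complexes in degrees $\ge0$, by the Dold–Kan correspondence. Their tensor products and symmetric powers are taken level by level. By the Eilenberg–Zilber theorem, this tensor product agrees in $D^+(\mathcal S)$ with that of complexes.

By an *algebra* we mean a cosimplicial commutative unital algebra in $\mathcal S$. It is *admissible* if it belongs to $\mathcal C$ and its terms are injective in $\mathcal S$.

**(1.3.2)** The stalk functor $\mathcal S\to\prod_{x\in X(K)}\mathrm{Vect}_k$ is exact, faithful and symmetric monoidal, and it has a right adjoint. Let $\mathbb F$ be the resulting monad on $\mathcal S$. It is lax symmetric monoidal and its values are injective. For $A\in\mathcal S$, the cosimplicial object $\mathbb F^{\bullet+1}A$ is a resolution of $A$, because it splits on stalks.

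For an algebra $A$, let $\mathbb GA$ be the diagonal of $\mathbb F^{\bullet+1}A^\bullet$. It is an algebra with injective terms, and $A\to\mathbb GA$ is a quasi-isomorphism of algebras.

### 1.4. Hasse–Schmidt derivations

**(1.4.1)** An *HS-derivation* of an algebra $A$ is a series $\theta=\sum_{i\ge0}\theta_is^i$ of $k$-linear cosimplicial endomorphisms such that
$$\theta_0=1,\qquad \theta_i(ab)=\sum_{p+q=i}\theta_p(a)\theta_q(b).$$
Equivalently, it is a compatible system of $\Lambda$-algebra automorphisms of $A\otimes\Lambda$, for $\Lambda=k[s]/s^N$, which are the identity modulo $s$. It extends to $\mathbb GA$ by functoriality, and it acts on $h(A)$. An element $z\in h(A)$ is *$\theta$-constant* if $\theta_iz=0$ for all $i\ge1$.

A graded algebra $\bigoplus_{m\in\mathbb Z}A_m$ has an *Euler HS-derivation*, which acts on $A_m$ by $(1+s)^m$. These series are pairwise distinct in every characteristic. In particular, the constants in $h(\bigoplus A_m)$ are the elements of $h(A_0)$.

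## 2. Construction of algebras and functors

### 2.1. Symmetric powers

**(2.1.1) Proposition.** *If a cosimplicial object $W$ belongs to $\mathcal C$, then so does $\operatorname{Sym}^jW$ for every $j\ge0$.*

*Proof.* In characteristic $0$, $\operatorname{Sym}^jW$ is a direct summand of $W^{\otimes j}$, and (1.2.2) applies.

Suppose that $\operatorname{char}k=\ell>0$. We use the strict polynomial functors of [9, §2]. Each has finite length, and each simple one embeds in some $\operatorname{Sym}^{j_1}\otimes\dots\otimes\operatorname{Sym}^{j_r}$; this is the dual of [9, th. 2.10]. These functors act on constructible sheaves by sheafification, compatibly with stalks, and then on $\mathcal S$ by filtered colimits. Exact sequences of functors give exact sequences in $\mathcal S$.

Call a functor *basic* if it is a tensor product of iterated Frobenius twists of the identity. If $T$ is basic, then $T(W)\in\mathcal C$ by (1.2.2).

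We claim that every simple functor embeds in a basic one. Let $J\subset\operatorname{Sym}V$ be the ideal generated by the $\ell$-th powers of vectors, and put $\overline S(V)=\operatorname{Sym}V/J$. Then
$$J^m/J^{m+1}=\overline S(V)\otimes\operatorname{Sym}^m(V^{(1)}).$$
Symmetrization sends a monomial with exponents $a_i$ to $\prod a_i!$ times an orbit sum. It therefore embeds $\overline S{}^{\,j}(V)$ in $V^{\otimes j}$. By induction on $j$, the functor $\operatorname{Sym}^j$ has a finite filtration whose quotients embed in basic functors. The same then holds for tensor products of symmetric powers, and the claim follows.

Let $d\ge0$ be the least integer such that $T(W)[-d]\in\mathcal C$ for all strict polynomial functors $T$. It exists and is at most $n$, because $T(W)\in D^{\ge0}(\mathcal S)$.

Suppose that $d>0$. Embed a simple $T$ in a basic $T'$. In the triangle
$$(T'/T)(W)[-d]\to T(W)[1-d]\to T'(W)[1-d]\to$$
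the outer terms belong to $\mathcal C$. Hence $T(W)[1-d]\in\mathcal C$ for simple $T$, and then for all $T$. This contradicts the choice of $d$, so $d=0$. Q.E.D.

### 2.2. The functor $N_f$

**(2.2.1)** Let $f:V\to X$ be étale, with $V$ affine. An *ind-local system* on $V$ is a filtered union of local systems. Let $J$ be a commutative algebra in ind-local systems, with nonzero stalks.

Write $a\mapsto[a]$ for the natural map $J\to f^*\operatorname{Sym}(f_!J)$. By adjunction, the expressions $[a][b]-[ab]$ and $[1]-1$ define maps from $f_!(J\otimes J)$ and $f_!k_V$ to $\operatorname{Sym}(f_!J)$. Let $N_fJ$ be the quotient of $\operatorname{Sym}(f_!J)$ by the ideal their images generate.

Algebra maps $N_fJ\to B$ correspond to algebra maps $J\to f^*B$. The stalks are
$$(N_fJ)_x=\bigotimes_{v\in f^{-1}(x)}J_v .$$

For $j\ge1$ let $f_j:V_j\to X$ be the scheme of $j$-element subsets of the fibres of $f$. It is the quotient of an open and closed part of $V\times_X\dots\times_XV$ by a free action of the symmetric group. Thus $V_j$ is affine and $f_j$ is étale. An ind-local system $H$ on $V$ gives, by descent, an ind-local system $H^{[j]}$ on $V_j$, with stalk $\bigotimes_{v\in T}H_v$ at a subset $T$.

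**(2.2.2) Lemma.** *The algebra $N_fJ$ has a natural finite increasing filtration with*
$$\operatorname{gr}_0=k_X,\qquad \operatorname{gr}_j=f_{j!}\big((J/k)^{[j]}\big)\quad(j\ge1).$$
*All these quotients belong to $\mathcal C$.*

*Proof.* Multiplication gives maps $f_{i!}J^{[i]}\to N_fJ$. Define the $j$-th step as the sum of $k_X$ and of their images for $i\le j$. Its stalk at $x$ is the sum of the subspaces $\bigotimes_{v\in T}J_v$, for $T\subset f^{-1}(x)$ with $|T|\le j$. This gives the stated quotients. They belong to $\mathcal C$ by (1.1.2)(b). Q.E.D.

### 2.3. Four elementary extensions

Let $A$ be an admissible algebra. We define four kinds of algebra maps $\iota:A\to A'$. Each $A'$ is graded, and comes with a set $\Theta$ of HS-derivations which satisfy $\theta_i\iota=0$ for $i\ge1$. The set $\Theta$ consists of the Euler HS-derivation and, in (2.3.2) and (2.3.4), of one more.

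**(2.3.1) Adjoining a section.** For $P\in\mathcal P$, put $A'=A\otimes\operatorname{Sym}P$, graded by the second factor. We write $x:P\to A'$ for the tautological map.

**(2.3.2) Killing extensions.** For $P\in\mathcal P$, let $Z^i$ be the space of $i$-cocycles of $\operatorname{Hom}^\bullet(P,A)$. Put
$$E_0=\bigoplus_{i\ge1}P[-i]\otimes Z^i,\qquad E=\operatorname{cone}(1_{E_0}),\qquad W=E/E_0=E_0[1].$$
These complexes lie in degrees $\ge0$, the complex $E$ is acyclic, and $W\in\mathcal C$. Using the evaluation map $E_0\to A$, define
$$A^+=A\otimes_{\operatorname{Sym}E_0}\operatorname{Sym}E,\qquad A'=A^+\otimes\operatorname{Sym}W,$$
and grade $A'$ by the last factor.

The images $A^+_j$ of $A\otimes\operatorname{Sym}^{\le j}E$ filter $A^+$. On stalks one sees that
$$A^+_j/A^+_{j-1}=A\otimes\operatorname{Sym}^jW.$$

The second element of $\Theta$ is the identity on $A$ and on $\operatorname{Sym}W$. It sends $e\in E$ to $e+s\bar e$, where $\bar e\in W$ is taken in the last factor.

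**(2.3.3) Adjoining an equation.** For an affine open immersion $j:U\to X$, put
$$A'=\bigoplus_{m<0}(j_!j^*A)\,t^m\ \oplus\ A\ \oplus\ \bigoplus_{m>0}(j_*j^*A)\,t^m .$$
The product is defined by the maps $j_!j^*A\to A\to j_*j^*A$, using that $j_!j^*A$ is an ideal of both other terms. It is associative and commutative. Indeed, the stalk of $A'$ is $A_x[t,t^{-1}]$ for $x\in U$, and $A_x\oplus t\,(j_*j^*A)_x[t]$ otherwise.

The element $t$ is a global $0$-cocycle of $A'$, invertible over $U$.

**(2.3.4) Adjoining frames.** Let $f:V\to X$ be étale with $V$ affine, and let $L$ be a local system of rank $r\ge1$ on $V$. Let $J_L$ be the algebra whose stalk at $v$ is the ring of regular functions on the variety of bases of $L_v$. It is an ind-local system, since $k[GL_r]$ is a union of finite-dimensional representations. The tautological basis gives an isomorphism of $J_L$-modules $L\otimes J_L\simeq J_L^{\,r}$.

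Let $y$ be an $r\times r$ matrix of indeterminates, and put
$$A'=A\otimes N_f(J_L[y]),$$
graded by the degree in $y$. The part of degree $0$ is $A\otimes N_fJ_L$.

The second element of $\Theta$ is the identity on $A$. On the other factor it is induced by the HS-derivation $a(g,y)\mapsto a(g(1+sy),y)$ of $J_L[y]$, where $g$ denotes a basis.

**(2.3.5) Proposition.** *Each of these four extensions has the following properties.*

(a) *The cone of $\iota$ belongs to $\mathcal C$.*

(b) *For all $F,Q\in\mathcal P$, every $\Theta$-constant element of $h(A')$ belongs to $h(A)$.*

(c) *Every HS-derivation of $A$ extends to $A'$. In (2.3.1) it extends by the identity on $\operatorname{Sym}P$.*

*Proof.* (a) In (2.3.1), (2.3.2) and (2.3.4), the algebra $A'$ has an exhaustive increasing filtration starting with $A$. By (2.1.1) and (2.2.2), its quotients have the form $A\otimes H$ with $H\in\mathcal C$. So (1.2.2) applies.

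In (2.3.3) we have $j_!j^*A=k_U\otimes A\in\mathcal C$. The complex $j_*j^*A$ has injective terms, so
$$\operatorname{Hom}(Q,j_*j^*A[i])=\operatorname{Hom}(j_!j^*Q,A[i]).$$
This vanishes for $i<0$, because $j_!j^*$ is right $t$-exact.

(c) In (2.3.1) and (2.3.4), act on the first factor. In (2.3.3), act on the coefficients of each $t^m$. In (2.3.2), a $\Lambda$-algebra automorphism of $A\otimes\Lambda$ acts $\Lambda$-linearly on each $Z^i\otimes\Lambda$. It then acts on $E_0\otimes\Lambda$, $E\otimes\Lambda$ and $W\otimes\Lambda$, compatibly with evaluation, and hence on $A'\otimes\Lambda$.

(b) Let $z\in h(A')$ be $\Theta$-constant. By (1.4.1) it has degree $0$, which settles (2.3.1) and (2.3.3). In the other two cases, let $\theta$ be the second element of $\Theta$. By (1.2.3), the inclusions between steps of our filtrations induce injections on $h$.

*Case (2.3.2).* Suppose that $z\in h(A^+_j)$ with $j\ge1$. The restriction of $\theta_j$ to $A_j^+$ is the composite
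$$A^+_j\to A\otimes\operatorname{Sym}^jW\to A^+\otimes\operatorname{Sym}^jW .$$
The second arrow is injective on $h$, since its cone belongs to $\mathcal C$. As $\theta_jz=0$, the first arrow kills $z$, so $z\in h(A^+_{j-1})$. By induction, $z\in h(A)$.

*Case (2.3.4).* The HS-derivation $\theta$ preserves the filtration (2.2.2). For $j\ge1$ consider the induced maps
$$\theta_i:(J_L/k)^{[j]}\to(J_L[y]/k)^{[j]},\qquad i\ge1.$$
We claim that they are jointly injective.

This is a statement about stalks. Setting $y=0$ in all tensor factors but one reduces it to $j=1$. Let $a\in k[GL_r]$ be such that $a(g(1+sy))-a(g)\in k[[s]]$. Setting $y=0$ shows that this difference is zero. Hence the Taylor series of $a$ at the identity is constant. Since $GL_r$ is integral, $a\in k$, which proves the claim.

Suppose now that $z$ comes from the $j$-th step of $A\otimes N_fJ_L$, with $j\ge1$. Its class in the $j$-th quotient comes from some $\bar z\in h(A\otimes f_{j!}H)$, where $H\subset(J_L/k)^{[j]}$ is a local system of finite rank. For large $N$ the map
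$$(\theta_1,\dots,\theta_N):H\to\big((J_L[y]/k)^{[j]}\big)^N$$
is injective, and its cokernel is an ind-local system. By (1.1.2)(b) and (1.2.3), it stays injective after applying $h(A\otimes f_{j!}-)$. Since $z$ is $\theta$-constant, $\bar z=0$. Thus $z$ comes from the previous step, and by induction from $A$. Q.E.D.

### 2.4. The algebra $\mathcal O$

**(2.4.1)** Call *task* a choice of one of the four constructions together with its datum $P$, $U$ or $(f,L)$. Up to isomorphism, the tasks form a set. Well-order this set and repeat it $\omega$ times. We obtain a list indexed by a limit ordinal $\kappa$, in which every task occurs cofinally.

Define algebras $A_\alpha$, for $\alpha\le\kappa$, by
$$A_0=\mathbb Gk_X,\qquad A_{\alpha+1}=\mathbb G(A'_\alpha),\qquad A_\lambda=\varinjlim_{\alpha<\lambda}A_\alpha\quad(\lambda\text{ a limit}).$$
Here $A_\alpha\to A'_\alpha$ is the extension given by the task of index $\alpha$. By (2.3.5)(a) and induction, every $A_\alpha$ is admissible. We put
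$$\mathcal O=A_\kappa .$$

By (2.3.5)(c), any HS-derivation of $A'_\beta$ extends compatibly to all $A_\gamma$ with $\gamma>\beta$. We always use the extensions described in the proof of (2.3.5). We write $\Theta_\beta$ for the set $\Theta$ of step $\beta$, extended in this way.

**(2.4.2) Lemma.** *Let $F,Q\in\mathcal P$ and $\alpha\le\gamma\le\kappa$. The map $h(A_\alpha)\to h(A_\gamma)$ is injective. Its image consists of the elements which are $\Theta_\beta$-constant for all $\beta$ with $\alpha\le\beta<\gamma$.*

*Proof.* Injectivity follows from (2.3.5)(a), since $h$ commutes with filtered colimits. Elements of the image are constant by construction.

Conversely, let $z$ be constant, and take the least $\delta\ge\alpha$ with $z\in h(A_\delta)$. If $\delta>\alpha$, then $\delta$ is not a limit, say $\delta=\beta+1$. Then $z\in h(A_\beta)$ by (2.3.5)(b), a contradiction. Q.E.D.

## 3. The equivalence of categories

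### 3.1. Functions and operators

**(3.1.1)** Let $R=\operatorname{Hom}(k_X,\mathcal O)$ be the ring of global $0$-cocycles of $\mathcal O$. It is a commutative $k$-algebra, and $\mathcal O$ is a cosimplicial $R$-algebra. Define the triangulated functor
$$\mathcal M:D^b_c(X)^{\mathrm{op}}\to D(R),\qquad \mathcal M(F)=\operatorname{Hom}^\bullet(F,\mathcal O).$$
For $P\in\mathcal P$ put $M(P)=H^0\mathcal M(P)=\operatorname{Hom}(P,\mathcal O)$.

The cup product of $\mathcal O$ is $R$-bilinear, associative and unital, and it is commutative up to an $R$-bilinear homotopy. It gives natural maps
$$\mu_{F,G}:\mathcal M(F)\otimes^{\mathbf L}_R\mathcal M(G)\to\mathcal M(F\otimes G),$$
which make $\mathcal M$ lax symmetric monoidal.

**(3.1.2) Definition.** *Let $\mathcal D^\infty$ be the ring of $k$-linear natural endomorphisms of the functor $M$ on $\mathcal P$. Let $\mathcal D$ be its subring generated by $R$ and by the components of all HS-derivations of $\mathcal O$. A left $\mathcal D^\infty$-module is* holonomic *if it is finitely presented and of finite length.*

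The generators of $\mathcal D$ obey the Leibniz rules
$$\theta_i(rm)=\sum_{p+q=i}\theta_p(r)\,\theta_q(m),\qquad \theta_i\,\mu(m\otimes m')=\sum_{p+q=i}\mu(\theta_pm\otimes\theta_qm').$$
So $\mathcal D$ acts on each $R$-module $M(P)$ by differential operators of finite order.

If $\operatorname{char}k=0$, the logarithm of an HS-derivation is a series of derivations. Then $\mathcal D$ is generated by $R$ and the Lie algebroid $\operatorname{Der}_k(\mathcal O)$, and $M(P)$ has an integrable connection along this algebroid.

### 3.2. The theorem

**(3.2.1) Theorem.** *Let $X$ and $k$ be as in (1.1.1).*

(i) *The functor $M$ is exact and faithful, and $H^i\mathcal M(F)=M({}^pH^{-i}F)$ for all $F\in D^b_c(X)$. In particular, $F$ is perverse if and only if $\mathcal M(F)$ is concentrated in degree $0$.*

(ii) *The maps $R\to\mathcal M(k_X)$ and $\mu_{F,G}$ are isomorphisms. Thus $\mathcal M$ is symmetric monoidal.*

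(iii) *The functor $M:\mathcal P^{\mathrm{op}}\to\operatorname{Mod}(\mathcal D)$ is fully faithful.*

(iv) *The functor $M$ is an equivalence between $\mathcal P^{\mathrm{op}}$ and the holonomic $\mathcal D^\infty$-modules. It induces an equivalence between $D^b_c(X)^{\mathrm{op}}$ and the full subcategory of $D^b(\mathcal D^\infty)$ of complexes with holonomic cohomology.*

**(3.2.2) Remark.** Composing with Verdier duality gives a covariant version. The substance of the theorem is that (i), (ii) and (iii) hold together. Part (iv) is an application of Gabriel's theory of locally finite categories [10].

### 3.3. The proof

**First part: exactness.** Let $P\in\mathcal P$. Since $\mathcal O\in\mathcal C$, we have $H^i\mathcal M(P)=0$ for $i<0$.

Take a class in $H^i\mathcal M(P)$ with $i>0$. It comes from some $A_\alpha$, and we may suppose that step $\alpha$ is the task (2.3.2) for $P$. Since $A_\alpha$ has injective terms, the class is represented by an element of $Z^i$. The composite $P[-i]\to A_\alpha\to A_{\alpha+1}$ factors through the acyclic complex $E$, so the class is zero.

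Thus $\mathcal M(P)$ is concentrated in degree $0$. This gives the exactness of $M$ and the formula for $H^i\mathcal M(F)$.

Now let step $\alpha$ be the task (2.3.1) for $P$, and let $x_\alpha\in M(P)$ be the tautological element. For $Q\in\mathcal P$, the map $p\mapsto x_\alpha\circ p$ is the composite
$$\operatorname{Hom}(Q,P)\to\operatorname{Hom}(Q,P\otimes A_\alpha)\to\operatorname{Hom}(Q,A_{\alpha+1})\to M(Q).\tag{1}$$
The middle arrow is the inclusion of a direct summand. The other two are injective by (2.4.2). So (1) is injective and $M$ is faithful. This proves (i).

**Second part: tensor products.** The map $R\to\mathcal M(k_X)$ is an isomorphism by (i). Let $\mathcal T$ be the class of $F$ such that $\mu_{F,G}$ is an isomorphism for all $G$. It is a triangulated subcategory of $D^b_c(X)$. We show in three steps that it is the whole category.

**(3.3.1)** Let $j:U\to X$ be an affine open immersion. Let $\Sigma_U\subset R$ be the multiplicative set generated by the elements $t_\alpha$ adjoined at the steps (2.3.3) for $U$. We claim that restriction to $U$ induces an isomorphism
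$$\Sigma_U^{-1}\mathcal M(G)\xrightarrow{\ \sim\ }\mathcal M(k_U\otimes G).\tag{2}$$

The target is $\operatorname{Hom}^\bullet(j^*G,j^*\mathcal O)$, so $\Sigma_U$ acts invertibly on it. At such a step $\alpha$, let $\tau:j_*j^*A_\alpha\to A'_\alpha$ be the inclusion of the part of degree $1$. If $\eta:1\to j_*j^*$ is the adjunction map, then
$$\tau\circ\eta=t_\alpha\,\iota,\qquad \eta\circ\tau=t_\alpha\,j_*j^*\iota .$$

A cohomology class $c$ of the target of (2) comes from a morphism $G\to j_*j^*A_\alpha[i]$, for one of these $\alpha$. By the second identity, $t_\alpha c$ comes from $\mathcal M(G)$. If a class $c$ of $\mathcal M(G)$ restricts to zero, it already does so at one of these stages. Then $t_\alpha c=0$ by the first identity. This proves (2).

Taking $G=k_X$ gives $\mathcal M(k_U)=\Sigma_U^{-1}R$. With this identification, $\mu_{k_U,G}$ is the map (2). Hence $k_U\in\mathcal T$. By Mayer–Vietoris, the same holds for every open $U$. It follows that $k_S\in\mathcal T$ for every locally closed $S$.

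**(3.3.2)** Let $(f:V\to X,\,L)$ be as in (2.3.4). Let $\sigma:S\to V$ be such that $i=f\sigma$ is a locally closed immersion. We claim that $F=i_!\sigma^*L$ belongs to $\mathcal T$.

Put $B=N_fJ_L$. By construction, $\mathcal O$ is a cosimplicial $B$-algebra. The algebra map $J_L\to f^*B$ gives $\sigma^*L\otimes i^*B\simeq(i^*B)^r$. Applying $i_!$, we get an isomorphism of $B$-modules
$$F\otimes B\simeq k_S^{\,r}\otimes B .$$
Since $\mathcal M(F\otimes G)=\operatorname{Hom}^\bullet_B(F\otimes B\otimes G,\mathcal O)$, we deduce isomorphisms
$$\mathcal M(F\otimes G)\simeq\mathcal M(k_S^{\,r}\otimes G).\tag{3}$$
The cup product is $B$-bilinear, so these isomorphisms identify $\mu_{F,G}$ with $\mu_{k_S^r,G}$. The claim now follows from (3.3.1).

**(3.3.3)** Let $L_0$ be a nonzero local system on an irreducible locally closed $S\subset X$ of dimension $d$. After shrinking $S$, it is smooth and closed in an affine open $U$. We may also suppose that $U$ has étale coordinates $z_1,\dots,z_n$ in which $S=\{z_{d+1}=\dots=z_n=0\}$.

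Use the first $d$ coordinates to form $V=U\times_{\mathbb A^d}S$. It is affine, and étale over $U$. Let $\sigma:S\to V$ be the diagonal, and let $L$ be the inverse image of $L_0$ by the projection $V\to S$. Then $\sigma^*L=L_0$.

By noetherian induction, every constructible sheaf is thus a finite successive extension of sheaves of the kind considered in (3.3.2). This proves (ii).

**Third part: full faithfulness.** Let $u:M(P)\to M(Q)$ be $\mathcal D$-linear. Let step $\alpha$ be the task (2.3.1) for $P$, and put $z=u(x_\alpha)$.

The element $x_\alpha$ is $\Theta_\beta$-constant for all $\beta\ne\alpha$. For $\beta>\alpha$ this holds because it comes from $A_{\alpha+1}$, and for $\beta<\alpha$ it holds by (2.3.5)(c). The Euler HS-derivation of step $\alpha$ multiplies $x_\alpha$ by $1+s$. Since $u$ is $\mathcal D$-linear, $z$ has the same properties.

We use them in turn. The steps $\beta>\alpha$ and (2.4.2), with $F=k_X$, give
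$$z\in\operatorname{Hom}(Q,A_{\alpha+1})=\bigoplus_{j\ge0}\operatorname{Hom}(Q,A_\alpha\otimes\operatorname{Sym}^jP).$$
Step $\alpha$ shows that $z$ lies in the summand $j=1$, which is $h_{P,Q}(A_\alpha)$. The steps $\beta<\alpha$ and (2.4.2), with $F=P$, give
$$z\in h_{P,Q}(A_0)=\operatorname{Hom}(Q,P).$$
In other words, $u(x_\alpha)=x_\alpha\circ p_\alpha$ for some $p_\alpha:Q\to P$.

Now let $w\in\operatorname{Hom}(P,A_\alpha)\subset M(P)$, and represent it by a map of cosimplicial objects. The substitution $x\mapsto x+sw$ is an HS-derivation of $A_\alpha\otimes\operatorname{Sym}P$. It extends to an HS-derivation $\theta$ of $\mathcal O$ with $\theta_1x_\alpha=w$. Therefore
$$u(w)=\theta_1u(x_\alpha)=\theta_1\circ x_\alpha\circ p_\alpha=w\circ p_\alpha .$$

Apply this at a later step $\alpha'$ of the same kind, with $w=x_\alpha$. We get $x_\alpha\circ p_\alpha=x_\alpha\circ p_{\alpha'}$, so $p_\alpha=p_{\alpha'}$ by the injectivity of (1). Call this common value $p$. Since these steps are cofinal, $u=M(p)$. This proves (iii).

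**Fourth part: the essential image.** The exact functor $M$ is represented by an injective object $I$ of $\operatorname{Ind}\mathcal P$, and $\mathcal D^\infty=\operatorname{End}(I)$. In this part, Hom and Ext between objects of $\operatorname{Ind}\mathcal P$ are taken in that category.

Let $T\in\mathcal P$ be simple. Each step (2.3.1) for $T$ strictly enlarges $h_{k_X,T}(A_\alpha)$, so $\operatorname{Hom}(T,I)$ is infinite-dimensional. In particular, $I$ is a cogenerator. Socles in $\operatorname{Ind}\mathcal P$ are essential. Hence an object $Y$ embeds in $I$ as soon as $\dim\operatorname{Hom}(T,Y)\le\dim\operatorname{Hom}(T,I)$ for all simple $T$.

Starting from $Y_0=P\in\mathcal P$, we construct exact sequences
$$0\to Y_m\to I\to Y_{m+1}\to0 .$$
The induction can continue because $\operatorname{Ext}^1(T,Y_m)=\operatorname{Ext}^{m+1}(T,P)$ is finite-dimensional by (1.1.2)(a),(e). So $Y_{m+1}$ again satisfies the condition above.

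Thus $P$ has a resolution $I^\bullet$ all of whose terms are $I$. Applying $\operatorname{Hom}(-,I)$ gives a resolution of $M(P)$ by free $\mathcal D^\infty$-modules of rank one. It follows that $M(P)$ is finitely presented, and that
$$\operatorname{Ext}^i_{\mathcal D^\infty}(M(P),M(Q))=H^i\operatorname{Hom}(Q,I^\bullet)=\operatorname{Ext}^i_{\mathcal P}(Q,P).\tag{4}$$
For simple $T$ the module $M(T)$ is simple, because $I$ is injective. Hence every $M(P)$ is holonomic.

Conversely, a finitely presented module has the form $\operatorname{Hom}(Y,I)$, where $Y$ is the kernel of a map $I^a\to I^b$. The functor $\operatorname{Hom}(-,I)$ is exact and faithful. So if the module has finite length, then $Y$ has finite length, that is, $Y\in\mathcal P$.

This gives the abelian equivalence. The derived one follows from (4) and (1.1.2)(e). The theorem is proved. Q.E.D.

## 4. Applications

### 4.1. Perverse sheaves as ordinary sheaves

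**(4.1.1)** For $P\in\mathcal P$ and $U\subset X$ affine open, $k_U\otimes P$ is perverse. Put
$$\widetilde M(P)(U)=M(k_U\otimes P)=\Sigma_U^{-1}M(P),\qquad \mathcal R=\widetilde M(k_X).$$
A finite affine covering $U=\bigcup U_i$ gives an exact sequence in $\mathcal P$:
$$\cdots\to\bigoplus_{i<j} k_{U_i\cap U_j}\otimes P\to\bigoplus_i k_{U_i}\otimes P\to k_U\otimes P\to0 .$$
Since $M$ is exact, the augmented Čech complex of $\widetilde M(P)$ is exact.

So a perverse sheaf is modelled by a single Zariski sheaf $\widetilde M(P)$, with an action of $\mathcal D$. This sheaf is a module over the commutative sheaf of rings $\mathcal R$, and it has no higher cohomology on affine open sets. It vanishes on $U$ exactly when $P$ does. The theorem therefore also describes perverse sheaves on any closed subvariety $Y\subset X$, however singular: they correspond to the models supported on $Y$.

### 4.2. Finite coefficients

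**(4.2.1) Corollary.** *Let $k$ be finite. Then $\mathcal O$ is quasi-isomorphic to an étale sheaf of commutative $k$-algebras, and $\mathcal D$ acts faithfully on $R$. Consequently, $\mathcal P^{\mathrm{op}}$ is a full abelian subcategory of the modules over a ring*
$$R\subset\mathcal D\subset\operatorname{Diff}_k(R).$$

*Proof.* Here $\mathcal S$ is the category of all étale sheaves of $k$-vector spaces; in the first setting this uses the Riemann existence theorem. Let $f:V\to X$ be étale with $V$ affine. For $i>0$ we have $H^i(V,\mathcal O)=H^i\mathcal M(f_!k_V)=0$. This gives the first assertion.

Write $\mathcal O(V)=M(f_!k_V)$. By (3.2.1)(ii),
$$\mathcal O(V)\otimes_R\mathcal O(V)=\mathcal O(V\times_XV).$$
The diagonal of $V\times_XV$ is open and closed. So the kernel of the multiplication map is generated by an idempotent. Hence every $R$-linear differential operator on $\mathcal O(V)$ has order $0$.

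We claim that a differential operator $\delta$ on $\mathcal O(V)$ which kills the image of $R$ is zero. For $r\in R$, the commutator $[\delta,r]$ has the same property and lower order. By induction it vanishes, so $\delta$ is $R$-linear. Then $\delta$ is multiplication by $\delta(1)=0$.

An element of $\mathcal D$ is induced by an endomorphism of $\mathcal O$ which acts as a differential operator on each $\mathcal O(V)$. If it kills $R$, it kills every $\mathcal O(V)$, and so it is zero. Q.E.D.

### 4.3. Stalks and intersection complexes

For a point $z$ of the scheme $X$ and a constructible sheaf $H$, let $\operatorname{rk}_zH$ be the generic rank of $H$ along the closure of $z$.

**(4.3.1) Proposition.** *There is a surjective map of sets $\rho:\operatorname{Spec}R\to X$ such that, for every $P\in\mathcal P$ and every prime $\mathfrak p$ with residue field $k(\mathfrak p)$,*
$$\dim_{k(\mathfrak p)}\operatorname{Tor}^R_i\big(M(P),k(\mathfrak p)\big)=\operatorname{rk}_{\rho(\mathfrak p)}\mathcal H^i(P).$$

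*Proof.* The functor $\varphi(F)=\mathcal M(F)\otimes^{\mathbf L}_Rk(\mathfrak p)$ is monoidal. For closed $Z$ we have $k_Z\otimes k_{X\setminus Z}=0$. So one of $\varphi(k_Z)$ and $\varphi(k_{X\setminus Z})$ is zero, and the other is $k(\mathfrak p)$.

The closed sets with $\varphi(k_Z)\neq0$ are stable under finite intersections. Let $Z$ be the smallest one. Then $\varphi(k_S)=k(\mathfrak p)$ for every nonempty open $S\subset Z$. Two such open sets must meet, so $Z$ is irreducible. Let $\rho(\mathfrak p)$ be its generic point.

We have $\varphi(P)=\varphi(P\otimes k_S)$. For small $S$, the nonzero cohomology sheaves of $P\otimes k_S$ are of the kind considered in (3.3.2). By (3), $\varphi$ sends such a sheaf of rank $r$ to $k(\mathfrak p)^r$ in degree $0$. This proves the formula. Note also that, for affine open $U$, we have $\rho(\mathfrak p)\in U$ if and only if $\mathfrak p\cap\Sigma_U=\emptyset$.

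It remains to prove surjectivity. Given $z\in X$, choose a simple $T\in\mathcal P$ whose support is the closure of $z$. For affine $U\ni z$, the map $k_U\otimes T\to T$ is an epimorphism in $\mathcal P$. By (2), $\Sigma_U$ therefore acts injectively on $M(T)$.

Hence there is a prime $\mathfrak p$, disjoint from all these $\Sigma_U$, with $M(T)_{\mathfrak p}\neq0$. The point $\rho(\mathfrak p)$ lies in every neighbourhood of $z$. By (2) again, it lies in no affine open set disjoint from the support of $T$. So $\rho(\mathfrak p)=z$. Q.E.D.

In particular, let $Y\subset X$ be an irreducible closed subvariety. Its intersection complex corresponds to a simple holonomic module. The local intersection cohomology of $Y$ with coefficients in $k$ is then read from the Tor groups of this module over $R$.

### 4.4. Inverse images

**(4.4.1) Proposition.** *Let $g:X\to Y$ be a morphism of varieties as in (1.1.1). There are pairs $(R_X,\mathcal M_X)$ and $(R_Y,\mathcal M_Y)$ satisfying (3.2.1)(i),(ii), a ring map $R_Y\to R_X$, and natural isomorphisms*
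$$R_X\otimes^{\mathbf L}_{R_Y}\mathcal M_Y(F)\simeq\mathcal M_X(g^*F).$$

*Proof.* The proofs of (i) and (ii) use only that every step satisfies (2.3.5)(a) and that every task occurs cofinally. We may therefore build the two towers together, with algebra maps $g^*A^Y_\alpha\to A^X_\alpha$, as follows.

- For a task on $X$, leave $A^Y$ unchanged.
- For the task (2.3.3) attached to $U\subset Y$, perform on $X$ the task attached to $g^{-1}U$, and use the base change maps.
- For any other task on $Y$, replace $A^X$ by $A^X\otimes_{g^*A^Y}g^*(A^Y)'$. This algebra is filtered by objects $A^X\otimes g^*H$ with $H\in\mathcal C$, so (2.3.5)(a) holds by (1.2.2).

The natural map $g^*\mathbb F_Y\to\mathbb F_Xg^*$ makes these operations compatible with $\mathbb G$. In the limit we get a map $g^*\mathcal O_Y\to\mathcal O_X$, and hence the comparison morphism of the statement.

For $F=k_U$ with $U$ affine, both sides are the localization of $R_X$ at the same cofinal family of elements $t_\alpha$, by the proof of (2). The case $F=k_S$ follows by triangles. For the sheaves of (3.3.2), the isomorphism $F\otimes B\simeq k_S^{\,r}\otimes B$ and its inverse image reduce us to that case. We conclude by (3.3.3). Q.E.D.

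### 4.5. Further questions

The ring $R$ cannot be finitely generated in general. Indeed, let a noetherian ring satisfy (3.2.1)(i),(ii). The complexes $\mathcal M(k_x)$, for $x\in X(K)$, are nonzero and their pairwise tensor products vanish. Each has a nonzero derived fibre at some prime, and these primes are distinct. If $K=\mathbb C$, $n>0$ and $k$ is countable, this rules out algebras of finite type. We do not know whether $R$ can be taken noetherian.

Two other features of the complex correspondence are not obtained here. First, we compare higher extension groups over $\mathcal D^\infty$ only, and not over $\mathcal D$. Second, our ring $\mathcal D$ is defined with infinitely many HS-derivations. It would be interesting to know whether $n$ commuting ones suffice locally on $X$, with a de Rham complex of length $n$ computing the cohomology of perverse sheaves.

## References

[1] P. Achar. *Perverse sheaves and applications to representation theory*. Math. Surveys Monogr. 258, AMS, 2021.

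[2] O. Barrett. The derived category of the abelian category of constructible sheaves. *Manuscripta Math.* 166 (2021); arXiv:2005.10859.

[3] A. Beilinson, J. Bernstein and P. Deligne. *Faisceaux pervers*. Astérisque 100, 1982.

[4] A. Beilinson. On the derived category of perverse sheaves. In *K-theory, arithmetic and geometry*, Lect. Notes in Math. 1289, Springer, 1987.

[5] B. Bhatt. Cohen–Macaulayness of absolute integral closures. arXiv:2008.08070.

[6] B. Bhatt and J. Lurie. A Riemann–Hilbert correspondence in positive characteristic. *Camb. J. Math.* 7 (2019).

[7] P. Deligne. Catégories tannakiennes. In *The Grothendieck Festschrift II*, Birkhäuser, 1990.

[8] M. Emerton and M. Kisin. *The Riemann–Hilbert correspondence for unit F-crystals*. Astérisque 293, 2004.

[9] E. Friedlander and A. Suslin. Cohomology of finite group schemes over a field. *Invent. Math.* 127 (1997).

[10] P. Gabriel. Des catégories abéliennes. *Bull. Soc. Math. France* 90 (1962).

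[11] S. Gelfand, R. MacPherson and K. Vilonen. Perverse sheaves and quivers. *Duke Math. J.* 83 (1996).

[12] F. Gudiel Rodríguez and L. Narváez Macarro. Explicit models for perverse sheaves. *Rev. Mat. Iberoamericana* 19 (2003).

[13] M. Hochster. *Topics in the homological theory of modules over commutative rings*. CBMS Regional Conf. Ser. 24, AMS, 1975.

[14] M. Kashiwara. The Riemann–Hilbert problem for holonomic systems. *Publ. Res. Inst. Math. Sci.* 20 (1984).

[15] R. MacPherson and K. Vilonen. Elementary construction of perverse sheaves. *Invent. Math.* 84 (1986).

[16] Z. Mebkhout. Une équivalence de catégories; Une autre équivalence de catégories. *Compositio Math.* 51 (1984).

[17] M. Nori. Constructible sheaves. In *Algebra, arithmetic and geometry (Mumbai, 2000)*, Tata Inst. Fund. Res., 2002.

[18] D. Schäppi. Which abelian tensor categories are geometric? arXiv:1312.6358.

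[19] B. Toën. Champs affines. *Selecta Math.* 12 (2006).
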